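\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title{Fractal spheres and the Asymptotic Mean Value Laplacian\\ in higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
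We construct sub-Riemannian Carnot groups whose unit sphere has Euclidean
Minkowski dimension arbitrarily close to the dimension of the group. Their
balls have infinite Euclidean perimeter. We deduce that the $L^p$ convergence
of metric-ball mean-value operators, proved in step two by Baudoin, Junn\'e
and Tewodrose, fails in higher step: for every $p>1$ there are a real-analytic
equiregular manifold and a test function for which the $L^p$ norms tend to
infinity. On the same manifolds the density of the spherical Hausdorff measure
is not Lipschitz, and its H\"older exponent can be arbitrarily small.
\end{abstract}
\tableofcontents

\section{Introduction}
The Laplacian of a Riemannian $n$-manifold can be read off from its distance
and volume: the average of a smooth function $f$ over $B(x,h)$ exceeds $f(x)$
by $\frac{h^2}{2(n+2)}\Delta f(x)+o(h^2)$. On an equiregular sub-Riemannian
manifold $(M,\D,g)$ with a smooth positive measure $\mu$, one therefore studies
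\[
  A_hf(x):=\frac1{h^2}\fint_{B(x,h)}\bigl(f(q)-f(x)\bigr)\,d\mu(q).
\]
Its limit as $h\downarrow0$ is the Asymptotic Mean Value (AMV) Laplacian.
Baudoin, Junn\'e and Tewodrose \cite{BJT} proved that, in step at most two,
$A_hf$ stays locally bounded and converges pointwise and in
$L^p_{\mathrm{loc}}$ for all finite $p$. They left higher step open.

Behind this problem lies a question about the shape of spheres. After
rescaling, $B(x,h)$ is the unit ball of a frame at distance $O(h)$ from the
frame of the tangent Carnot group. Such a perturbation moves endpoints of
curves by $O(h)$ in the Euclidean sense, and $A_h$ divides the resulting first
moment by $h$. One would thus like the Euclidean $h$-neighborhood of a
Carnot--Carath\'eodory sphere to have volume $O(h)$. Our main result is that
this fails by almost a full power of $h$. In a Carnot group, $B(\rho)$ denotes
the open ball of radius $\rho$ about the identity, $B:=B(1)$, and $|\cdot|$ is
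Haar measure. Euclidean notions refer to exponential coordinates.

\begin{theoremA}
For every $\alpha\in(0,1)$ there are a sub-Riemannian Carnot group $G$ and a
vector $Z$ in the last layer of its Lie algebra such that
\begin{equation}\label{eq:main}
  \bigl|B\exp([-\eps,\eps]Z)\setminus B\bigr|\ge\eps^\alpha
  \qquad\text{for all small }\eps>0.
\end{equation}
In particular, with $n=\dim G$, the unit sphere has lower Minkowski dimension
at least $n-\alpha$ and infinite $(n-1)$-dimensional Hausdorff measure. The
unit ball has infinite Euclidean perimeter, and the distance from the identity
is not in $BV_{\mathrm{loc}}(\R^n)$.
\end{theoremA}

On an equiregular manifold of homogeneous dimension $Q_M$, write
$\widehat V_x=\lim_{h\downarrow0}h^{-Q_M}\mu(B(x,h))$ for the volume of the
tangent unit ball. By \cite[Theorem~1]{ABB12}, $2^{-Q_M}\widehat V$ is the
density of $\mu$ with respect to the spherical Hausdorff measure.

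\begin{theoremB}
For every $\beta\in(0,1)$ there are a real-analytic equiregular sub-Riemannian
manifold $M$ with a smooth positive measure $\mu$, a point $x_0\in M$, and
$f\in C_c^\infty(M)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $p\ge1/(1-\beta)$ and every neighborhood $O$ of $x_0$,
  \[
    \|A_hf\|_{L^p(O,\mu)}\longrightarrow\infty\qquad\text{as }h\downarrow0.
  \]
\item The function $\widehat V$, and hence the density of the spherical
  Hausdorff measure, is not $\beta$-H\"older at $x_0$.
\end{enumerate}
\end{theoremB}

Thus \cite[Theorem~A]{BJT} does not extend to arbitrary step, and neither do
the local boundedness of $A_hf$ and the Lipschitz regularity of the limiting
coefficients. Theorem~B is a statement about norms. We do not decide whether
$A_hf(x)$ always converges at each fixed point.

\subsection*{From spheres to mean values}
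In Section~\ref{sec:consequences} we couple $G$ to a filiform group. The
coupling allows an extra motion along $Z$, whose strength in the tangent cone
is proportional to a horizontal coordinate $u$. This motion never decreases
the volume of the tangent ball, and by \eqref{eq:main} it increases it by a
small power of $|u|$. The same holds for a second moment. The derivative of
that moment is the distributional limit found in \cite{BJT}, which therefore
does not lie in $L^p$.

\subsection*{The construction of the group}
Section~\ref{sec:construction} proves \eqref{eq:main}. For each large $N$ we
find a part of the ball that contains about $N^D$ sheets, stacked in the
direction $Z$ and separated by gaps. Three ingredients are needed.

First, a fixed free Carnot group has a target whose almost minimizers follow
polygons with $N$ sides. These polygons obey prescribed rules but are
otherwise arbitrary, and they all cost exactly the same length. This is proved
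in Appendix~\ref{app:forcing}.

Second, one part of the polygon winds along the edges of a cube. An iterated
integral of length $\nu+1$ then takes about $N^D$ separated values, where
$D=2^\nu$. The group needed to record this integral has homogeneous dimension
polynomial in $\nu$, so all losses due to scaling are negligible beside $N^D$.

Third, the sheets must be very thin along $Z$ and wide in the other
directions. Here lies the main difficulty. If a coordinate is insensitive to
perturbations of the curve, so are its derivatives under translations, and in
a group these derivatives are further coordinates in which the sheet is thin.
We avoid this by storing the iterated integral as a \emph{nondegenerate
critical value} of a polynomial whose coefficients are coordinates of the
group. All but a bounded number of those coefficients can then vary freely.

\subsection*{Literature}
For AMV operators on metric measure spaces see \cite{MT} and the references in
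\cite{BJT}. Agrachev, Barilari and Boscain \cite{ABB12} asked how regular the
density of the spherical Hausdorff measure is, noting that an intrinsic
Laplacian based on this measure requires $C^1$ regularity. They proved that
the density is always continuous, and that it is $C^3$ in corank one.

Sub-Riemannian spheres need not be subanalytic \cite{ABCK} and may have cusps
\cite{LDNG}. In connection with the growth of nilpotent groups, Breuillard and
Le~Donne \cite{BLD} conjectured that spheres of Carnot groups are nevertheless
rectifiable, with finite $(n-1)$-dimensional measure. Theorem~A disproves the
finiteness. Lipschitz regularity is known in the absence of singular geodesics
\cite{LDNG}, and under an index condition that covers step two \cite{RR}. In
step $s$, Le~Donne and Nicolussi~Golo \cite{LDNG} bound the Hausdorff
dimension of the sphere by $n-1/s$, a bound that is sharp in the wider class
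of homogeneous distances. Our construction is independent of the recent
counterexamples to the Sard conjecture \cite{LRT,WZ}.

The appendix relies on the mechanism by which Montgomery \cite{Mon} and Liu
and Sussmann \cite{LS} prove that abnormal curves minimize: the integral of a
square against $dt$ can only be cancelled by costly backward motion in $t$.
Hakavuori \cite{Hak} realized solutions of polynomial differential equations
as abnormal curves of Carnot groups, and branching of minimizers in analytic
structures was found in \cite{RSS}. Dense subgroups of nilpotent groups, which
can grow much faster than the ambient group, are studied in \cite{ABRS}. We
also use Chen's iterated integrals \cite{Chen} and Yomdin's quantitative Sard
theorem \cite{Yom}.

\section{Rough spheres and unbounded mean values}\label{sec:consequences}
In this section we assume \eqref{eq:main} and derive all the other assertions
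of Theorems~A and~B. Let $s\ge2$ be the step of $G$ and $Q$ its homogeneous
dimension.

\subsection{Dimension and perimeter}
In exponential coordinates, multiplication by $\exp(\tau Z)$ is translation by
$\tau Z$. The set in \eqref{eq:main} therefore lies within distance $\eps|Z|$
of the unit sphere, which gives the bound on the Minkowski dimension.

Suppose that $B$ has finite perimeter. Then almost every line parallel to $Z$
meets $B$, up to a null set, in finitely many intervals, and their number is
an integrable function of the line \cite[Section~3.11]{AFP}. The intersection
is open, so it lies in the closure of these intervals. The left side of
\eqref{eq:main} is then $O(\eps)$, a contradiction. A set whose boundary has
finite $\mathcal H^{n-1}$ measure has finite perimeter, so the sphere has
infinite measure. By dilation, every ball has infinite perimeter, and the
coarea formula shows that the distance is not in $BV_{\mathrm{loc}}$.

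\subsection{An equiregular manifold and its tangent balls}
Let $(X_i)$ be a left-invariant orthonormal horizontal frame of $G$. On
$M=G\times\R\times\R^{s-1}$, with points $(\xi,u,y_0,\ldots,y_{s-2})$, declare
the fields
\[
  X_i,\qquad U=\partial_u,\qquad
  Y=\sum_{i=0}^{s-2}u^i\partial_{y_i}+u^sZ
\]
orthonormal. Let $\mu$ be the product of Haar and Lebesgue measure. The $X_i$
commute with $U$ and $Y$. For $j<s$, the space $\D^j$ is spanned by the first
$j$ layers of $G$, by $U$, and by the fields $\operatorname{ad}_U^iY$ with
$i<j$, whose $y$-components are independent. Also $\D^s=TM$. Hence $M$ is
equiregular.

Left translations of $G$ and translations in $y$ preserve the frame and $\mu$.
Consequently $\widehat V$ and the second moments of the tangent ball depend
only on $u$. We need one of these moments \cite[Lemma~2.9]{BJT}:
\[
  M_{UU}(x)=\lim_{h\downarrow0}h^{-Q_M-2}\int_{B(x,h)}
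  \bigl(u(q)-u(x)\bigr)^2\,d\mu(q).
\]

\begin{proposition}[Cusp of the tangent moments]\label{prop:cusp}
Suppose that $\alpha<1/2$. For all sufficiently small $|u_0|$,
\[
  \widehat V(u_0)-\widehat V(0)\ge|u_0|^{2\alpha},\qquad
  M_{UU}(u_0)-M_{UU}(0)\ge|u_0|^{2\alpha}.
\]
\end{proposition}
\begin{proof}
At the point $(e,u_0,0)$ introduce the coordinates
\[
  \tilde u=u-u_0,\qquad
  \tilde y_i=\sum_{j\le i}\binom ij(-u_0)^{i-j}y_j,\qquad
  \tilde\xi=\xi\exp\Bigl(-\sum_{i\le s-2}\binom si u_0^{s-i}\tilde y_i\,Z\Bigr).
\]
This change preserves $\mu$, $X_i$ and $U$. Dropping the tildes, we have
\[
  Y=\sum_{i\le s-2}u^i\partial_{y_i}+(\theta u^{s-1}+u^s)Z,
  \qquad\theta:=su_0.
\]
These coordinates are privileged, and the nilpotent approximation is obtained
by deleting $u^sZ$. Let $B_\theta$ be its unit ball. The rescaled balls
converge to $B_\theta$ \cite{Bel}, so $\widehat V(u_0)=|B_\theta|$ and
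$M_{UU}(u_0)=\int_{B_\theta}u^2$.

Let $d_F$ be the distance from the origin in the filiform group with frame
$\partial_u$, $\sum_iu^i\partial_{y_i}$. The fiber of $B_\theta$ over $(u,y)$ is
\begin{equation}\label{eq:fiber}
  \bigcup_\sigma B\Bigl(\sqrt{1-\operatorname{length}(\sigma)^2}\Bigr)
  \exp\Bigl(\theta Z\int_\sigma u^{s-1}dy_0\Bigr),
\end{equation}
where $\sigma$ ranges over the horizontal filiform curves of length less than
one from $0$ to $(u,y)$. For $\theta=0$ this is $B(\rho)$, where
$\rho^2=1-d_F(u,y)^2$. For any $\theta$, taking $\sigma$ minimizing shows that
the fiber contains a translate of $B(\rho)$. So no fiber loses volume.

Now let $(u,y)$ lie in the nonempty open set $\{d_F<1/2,\ u>1/4\}$. Choose
$\varphi\in C_c^\infty(0,1/4)$ with $\int u^i\varphi'\,du=0$ for $i\le s-2$
and $\int u^{s-1}\varphi'\,du=1$. Along a minimizer, replace $y_0$ by
$y_0+\tau\varphi(u)$. The endpoint does not change, the integral in
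\eqref{eq:fiber} increases by $\tau$, and the length increases by at most
$C|\tau|$. For small $\tau>0$ the fiber thus contains a translate of
$B(\rho-C\tau)\exp([-|\theta|\tau,|\theta|\tau]Z)$. By \eqref{eq:main} and
dilation, its volume is at least
\[
  (\rho-C\tau)^Q\bigl(|B|+(|\theta|\tau)^\alpha\bigr)
  \ge|B(\rho)|+c(|\theta|\tau)^\alpha-C'\tau.
\]
Take $\tau=|\theta|^{2\alpha}$ and integrate over $(u,y)$. Both inequalities
follow because $\alpha+2\alpha^2<2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $\alpha<\beta/2$ and $x_0=(e,0,0)$. Part (ii) follows from
Proposition~\ref{prop:cusp}. Let $f\in C_c^\infty(M)$ equal $u$ near $x_0$,
and put $D_h(x)=h^{-Q_M}\mu(B(x,h))$. By
\cite[Propositions~2.10 and~2.19]{BJT}, on every equiregular manifold
$D_h\to\widehat V$ locally uniformly, and
\[
  D_hA_hf\longrightarrow
  \frac12\operatorname{div}_\mu\Bigl(\sum_{V,W}M_{VW}\,(Wf)\,V\Bigr)
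\]
in distributions. Here $V,W$ range over an orthonormal frame and $(M_{VW})$ is
the second-moment matrix. Our frame fields are divergence free, and all but
$U$ annihilate functions of $u$. Near $x_0$ the limit is therefore
$\frac12\partial_uM_{UU}$.

If $A_hf$ were bounded in $L^p(O)$ along some sequence $h\downarrow0$, then
$\partial_uM_{UU}$ would be in $L^p$ near $u=0$. The continuous function
$M_{UU}$ of one variable would then be H\"older with exponent
$1-1/p\ge\beta>2\alpha$. This contradicts Proposition~\ref{prop:cusp}.
\end{proof}

\section{A Carnot group with rough spheres}\label{sec:construction}
Throughout this section $\nu$ is a large integer, and
\[
  m=\nu^2,\qquad D=2^\nu,\qquad J=m+(4m+2)(\nu+1),\qquad s=2J+4m+2.
\]
The group will depend only on $\nu$. A second parameter $N$, a multiple of
six, is large in terms of $\nu$. Constants $C$ are absolute, while $C_\nu$ and
$c_\nu$ may depend on $\nu$. We write $N^*$ for $N^{C\nu^C}$, with $C$ changing
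from line to line. Such a factor absorbs every $C_\nu$, and it is negligible
beside $N^{D/\sqrt\nu}$. All paths are Lipschitz.

We shall use the following case of the quantitative Sard theorem
\cite{Yom,YC}.
\begin{theorem}[Near-critical values]\label{thm:Yomdin}
Let $F$ be a real polynomial of degree at most $d$ in $k$ variables, and let
$\eps>0$. The values that $F$ takes at those points of a unit ball where
$|\nabla F|\le\eps$ can be covered by $C(d,k)$ intervals of length $\eps$.
\end{theorem}

\subsection{Admissible paths}
We name the coordinates of $\R^{81}$ as follows. There are eight
\emph{position variables}
\[
  \bx=(x,w,g_1,g_2,a_1,a_2,a_3,\zeta).
\]
The other $73$ are $v$, then $y_j,y_j',y_j''$ for $0\le j\le8$, and $y_{ij}$
for $0\le i\le j\le8$. With one more indeterminate $r$, the linear forms
\[
  (l_0,\ldots,l_8)=(r+\zeta,\ x+\zeta,\ w+\zeta,\ g_1+\zeta,\ g_2+\zeta,\
  a_1+\zeta,\ a_2+\zeta,\ a_3+\zeta,\ \zeta)
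\]
are a basis of the linear forms in $(r,\bx)$. Let $\Gamma\subset\R^3$ be the
union of the twelve lines that contain the edges of the cube $[0,1]^3$.

\begin{definition}[Admissible paths]\label{def:admissible}
Consider a path $p$ in $\R^{81}$ starting at $0$, whose time interval is
divided into six consecutive closed intervals, called \emph{phases}. We impose
the following conditions for all $j$, with $l_j$ evaluated at $r=1$.
\begin{center}
\begin{tabular}{c|l|l}
Phase & Position conditions & Differential conditions\\\hline
1 & $x=0$ & \\
2 & $v=0,\ a=0,\ g_1=0$ & $l_j\,dy_j''=0$\\
3 & $x=1,\ a=0,\ g_1=0,\ y_j'=0$ & $l_j\,dy_j''=0$\\
4 & $x=v=1,\ w=g_2=0,\ a\in\Gamma$ &
    $l_j\,dy_j''=l_j\,dy_j'=(g_1-1)\,dy_j'=0$\\
5 & $a=0,\ g_1=0,\ y_j'=1$ & $l_j\,dy_j''=0$\\
6 & $w=1$ &
\end{tabular}
\end{center}
The path is \emph{$A$-admissible} if its length is at most $N^2$, each
position condition holds up to distance $A$ throughout its phase, and each
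differential condition $F\,dy=0$ holds in the sense that
$\int|F|\,|dy|\le A$ over its phase.

The path is an \emph{$\eps$-polygon} if each phase consists of at most $N/7$
segments of length at most one and all conditions hold exactly, with one
exception: $l_j\,dy_j'=0$ is relaxed to $|l_j|\le\eps$ wherever $dy_j'\ne0$.
\end{definition}

A horizontal curve from the identity of a Carnot group is determined by its
projection to the first layer, and we identify the two. We regard $\R^{81}$ as
a coordinate subspace of Euclidean $\R^{176}$. The \emph{visible part} of a
path in $\R^{176}$ is its projection to $\R^{81}$. The following proposition
is proved in Appendix~\ref{app:forcing}. It is essential that none of its
constants depends on $\nu$.

\begin{proposition}[Forcing admissible paths]\label{prop:forcing}
There are a free Carnot group $G_0$ with first layer $\R^{176}$ and constants
$C_0,C_1,c_0>0$ with the following property. Let $N$ be a large multiple of
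six, $\eta=N^{-C_0}$, and $0<\delta\le N^{-C_1}$. Then there are $L\in[N,4N]$
and a closed set $\Omega\subset G_0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every curve of length at most $L+\delta$ from the identity to $\Omega$
  has visible part $\eta p$, where $p$ is $\delta^{c_0}$-admissible.
\item For every $\delta^2$-polygon $p$, the path $\eta p$ is, up to
  parametrization, the visible part of a curve of length $L$ whose endpoint
  $\xi\in G_0$ satisfies $\xi B(2\delta^2)\subset\Omega$.
\end{enumerate}
\end{proposition}

\subsection{A group of iterated integrals}
Let $\phi(\tau)=c\int_0^\tau\theta^m(r-\theta)^m\,d\theta$, with $c$ chosen so
that $\phi(r)=r^{2m+1}$. This polynomial is homogeneous in $(r,\tau)$, and its
derivative in $\tau$ vanishes to order $m$ at $0$ and at $r$. Put
$\vartheta=2^{1/D}$. Treating $r$ as a parameter, define one-forms on
$\R^{81}$ by
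\begin{gather*}
  \omega_0=\phi(a_1)\,d\phi(a_2),\qquad
  \omega_i=\phi(a_2)\,d\phi(a_3)+\vartheta^{2^{i-1}}\phi(a_3)\,d\phi(a_1)
  \quad(1\le i\le\nu),\\
  \sigma_j=g_1^m\,l_j\,dy_j',\qquad
  \psi=\sum_jl_j\,dy_j,\qquad \psi''=\sum_jl_j\,dy_j''.
\end{gather*}
Choose real numbers $\varkappa_0,\ldots,\varkappa_m$ such that
\begin{equation}\label{eq:padding}
  \sum_{j=0}^m\varkappa_j\frac{\tau^{J+j}}{(J+j)!}
  =1+O\bigl((\tau-1)^{m+1}\bigr).
\end{equation}
They are obtained from the Taylor polynomial of $\tau^{-J}$ at $1$.

A \emph{chain} is a finite sequence of one-forms, called its \emph{links}. We
write $[\omega]^k$ for $k$ consecutive copies of $\omega$. We use chains of
three types:
\begin{align*}
  \mathrm I_j&:\ d\phi(x),\ [dv]^{J+j},\ \varkappa_jr^{m-j}\omega_0,\
    \omega_1,\ldots,\omega_\nu,\ d\phi(w) &&(0\le j\le m),\\
  \mathrm{II}_{ij}&:\ d\phi(x),\ [\sigma_i+\sigma_j]^2,\ g_2^m\,dy_{ij},\
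    [dv]^{2J-5m-5},\ [\psi]^m,\ d\phi(w) &&(0\le i\le j\le8),\\
  \mathrm{III}&:\ d\phi(x),\ [\psi'']^m,\ [\psi]^{J-m},\ d\phi(w).
\end{align*}
Type I will record the winding of $a$. Type II will create a nondegenerate
critical point, and type III will free the coefficients of high order.

The coefficients of each link are homogeneous in $(r,\bx)$. Define the weight
of the link as their degree plus one. In every chain the inner links have
total weight $2J$, so the whole chain has weight $s$. Every chain has at least
$J$ inner links, so the degrees of the inner links add up to at most $J$.

Form a directed graph in which the chains are paths from an initial node
$\mathsf o$ to a final node $\mathsf f$, and are otherwise disjoint. The
\emph{level} of a node is the total weight of the links that precede it. Let
$\Theta=\sum_\iota\Theta_\iota(r,\bx)\,d\iota$ be the strictly upper
triangular matrix, indexed by the nodes, whose entries are the links. Here
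$\iota$ runs through the $81$ coordinates.

Let $R=\R[r,b]$, where $b\in\R^8$ has one component for each position
variable. Let $R_k$ be the space of polynomials of degree at most $k$. The
\emph{holonomy} of a path $p$ is the final value $W_p$ of the solution of
\[
  dW=W\,\Theta(r,\bx+b),\qquad W(0)=I.
\]
It is a unipotent matrix over $R$, and it is multiplicative under
concatenation. Its $(\mathsf o,\mathsf f)$ entry $z_p$, the \emph{corner}, is
the sum of the iterated integrals of all chains along the translate of $p$
by $b$.

Let $\mathfrak u$ be the algebra of strictly upper triangular matrices over
$R$ in which each entry has degree less than the difference of the levels of
its two nodes. Grade $\mathfrak u$ by level difference minus degree. Let the
basis vector $\partial_\iota$ of $\R^{81}$ have degree one. It acts on $R$ as
$\partial/\partial b_\iota$ if $\iota$ is a position variable, and as zero
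otherwise. In the graded Lie algebra $\R^{81}\ltimes\mathfrak u$, the elements
\[
  X_\iota=\partial_\iota+\Theta_\iota(r,b)
\]
have degree one. They generate a stratified algebra $\fh$ of step at most $s$.
Let $H$ be its Carnot group. The endpoint in $H$ of a path $p$ from $0$ is the
pair formed by its displacement and $W_p$. Both $s$ and the number of nodes
are polynomial in $\nu$, and $R$ has nine variables. Hence $H$ has homogeneous
dimension at most $C\nu^C$.

Finally, put $\lambda_j=l_j(r-1,b)$, so that
\[
  l_j(r,\bx+b)=l_j(1,\bx)+\lambda_j.
\]
The $\lambda_j$ are affine coordinates centered at $(r,b)=(1,0)$. Let
$\fm\subset R$ be the ideal they generate.

\subsection{Periods and critical values}
An \emph{edge loop} is a closed walk from $0$ along the edges of $[0,1]^3$.
Its \emph{period} is the iterated integral of
$\omega_0,\omega_1,\ldots,\omega_\nu$ along it, at $r=1$.

\begin{lemma}[Counting periods]\label{lem:periods}
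\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\Lambda$ of periods of edge loops with at most $N^3$ edges has
  at most $N^{4(\nu+1)D}$ elements.
\item There is an $N^{-D}$-separated set $\Lambda'$ of at least $c_\nu N^D$
  periods of edge loops with at most $N/8$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
At $r=1$ the map $\phi$ only reparametrizes the edges, so we may replace
$\phi(a_i)$ by $a_i$. Along an edge, each form $a_i\,da_j$ with $i\ne j$
equals $0$ or $da_j$. Expanding the $\omega_i$ shows that every period in
$\Lambda$ has the form $\sum_{i<D}k_i\vartheta^i$, with
$(\nu+1)!\,k_i\in\mathbb Z$ and $|k_i|\le N^{3(\nu+1)}$. This proves (i).

For (ii), consider the holonomy of the single chain
$\omega_0,\ldots,\omega_\nu$, with nodes $0,\ldots,\nu+1$ and elementary
matrices $\mathsf E_{i,j}$. With suitable orientations, the boundaries of the
three faces through $0$ have holonomies
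\[
  I+\mathsf E_{0,1},\qquad
  T_0=\exp\sum_{i=1}^\nu\mathsf E_{i,i+1},\qquad
  T_1=\exp\sum_{i=1}^\nu\vartheta^{2^{i-1}}\mathsf E_{i,i+1}.
\]
If $V$ is strictly upper triangular and supported in row $0$, then
\[
  (I+V)^{-1}T_k^{-1}(I+V)T_k=I+V(T_k-I).
\]
Start with $V=\mathsf E_{0,1}$ and take $\nu$ such commutators, following the
binary digits of an integer $i<D$. This gives a loop with at most $C_\nu$
edges and holonomy $I+\vartheta^i\mathsf E_{0,\nu+1}$. Concatenations of these
loops realize all sums $\sum_{i<D}k_i\vartheta^i$ with integers
$0\le k_i\le c_\nu N$.

Since $\tau^D-2$ is irreducible, the difference of two distinct such sums is a
nonzero algebraic integer in $\mathbb Q(\vartheta)$. If $c_\nu$ is small, its
$D$ conjugates have modulus at most $N$. Their product is a nonzero integer,
so the difference has modulus at least $N^{1-D}$.
\end{proof}

\begin{proposition}[Rigidity of the critical value]\label{prop:rigidity}
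Let $p$ be $A$-admissible, where $A\le1/N^*$ for a suitable factor $N^*$. Then
there are $P\in\Lambda$ and a point within distance $N^*A$ of $(1,0)$ at which
\begin{equation}\label{eq:rigidity}
  |z_p-Pr^s|+|\nabla(z_p-Pr^s)|\le N^*A^{m-1}.
\end{equation}
If $a$ follows an edge loop exactly during phase~4, then $P$ is its period.
\end{proposition}
\begin{proof}
Let $\Sigma_j\in R$ be the integral of $\sigma_j$ over phase~4 of the
translated path. During this phase $y_j'$ increases by $1+O(A)$. The
differential conditions then show that
\[
  \Sigma_j-(1+b_{g_1})^m\lambda_j
\]
has coefficients of size at most $N^*A$. By the inverse function theorem, the
nine polynomials $\Sigma_j$ have a common zero in a ball $\mathcal B$ with
center $(1,0)$ and radius $A_1=N^*A$. We call a quantity \emph{negligible} if
it is bounded by $N^*A^m$ on $\mathcal B$.

Split each iterated integral according to the phases in which its links are
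crossed. Each term is bounded by the product of the total variations of the
links over their respective phases. Every such variation is at most $N^*$.
By the position conditions, the following variations are negligible:
\begin{center}
\begin{tabular}{ll}
$d\phi(x)$ in phases 1, 3, 4; & $d\phi(w)$ in phases 4, 6;\\
$\omega_i$ and $\sigma_j$ in phases 2, 3, 5; & $g_2^m\,dy_{ij}$ in phase 4.
\end{tabular}
\end{center}
Every chain begins with $d\phi(x)$ and ends with $d\phi(w)$. We may therefore
discard all terms in which some link is crossed in phase~1 or phase~6.

\emph{Type III.} In phases 2--5 the variation of $\psi''$ is at most $N^*A$ on
$\mathcal B$. There are $m$ such links, so this chain is negligible.

\emph{Type II.} Up to negligible terms, both links $\sigma_i+\sigma_j$ are
crossed in phase~4, the first link in phase~2, and all later links in phase~5.
The contribution of $\mathrm{II}_{ij}$ is then a polynomial multiple of
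$(\Sigma_i+\Sigma_j)^2$.

\emph{Type I.} Up to negligible terms, all the $\omega_i$ are crossed in
phase~4, the first link in phase~2, and the last link in phase~5. Between a
time of phase~2 and a time of phase~4, the increment of $v$ is $1+O(A)$. By
\eqref{eq:padding} and homogeneity, the links $dv$ and the factors
$\varkappa_jr^{m-j}$, summed over $j$, contribute $r^{J+m}$ up to a negligible
error. The first and last links each contribute $r^{2m+1}$, again up to a
negligible error. What remains is $r^{(4m+2)(\nu+1)}$ times the iterated
integral of $\omega_0,\ldots,\omega_\nu$, at parameter one, along the phase-4
part of $(a+b_a)/r$.

Let $\varpi:\R\to\R$ be piecewise linear with slope at most two, collapsing
the $CA_1$-neighborhoods of $0$ and $1$ to these points, and equal to the
identity outside the doubled neighborhoods. At parameter one,
$\phi\circ\varpi-\phi$ and its derivative are bounded by $C_\nu A_1^m$.
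Applying $\varpi$ to each coordinate of $(a+b_a)/r$ therefore changes the
iterated integral by a negligible amount. The new path is a loop in $\Gamma$,
based at $0$, of length at most $CN^2$. On a graph, iterated integrals depend
only on the homotopy class. The new integral is thus a period $P\in\Lambda$,
and by continuity it does not depend on $(r,b)\in\mathcal B$. The powers of
$r$ add up to $s$.

We have shown that
\[
  z_p=Pr^s+\sum_{i\le j}(\Sigma_i+\Sigma_j)^2F_{ij}+\mathcal E,
\]
where $F_{ij},\mathcal E\in R_s$ and $\mathcal E$ is negligible. Equivalence
of norms on $R_s$ gives $|\nabla\mathcal E|\le N^*A^{m-1}$ on $\mathcal B$.
Evaluating at the common zero of the $\Sigma_j$ proves \eqref{eq:rigidity}.
\end{proof}

\subsection{Width of the sheets}
We now show that polygons with a fixed period reach a large set. Let $E$ be
the elementary matrix at the corner. Let $\mathfrak k$ consist of the elements
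of $\fh$ of the form $fE$, $f\in R$. Let $\mathfrak c$ consist of the matrices
in $\fh$ that are supported in the last column and have zero corner. Denote by
$\fh_x$ and $\fh_w$ the subalgebras generated by all the $X_\iota$ except
$X_x$ and $X_w$, respectively. Elements of $\fh_x$ have zero first row, and
elements of $\fh_w$ have zero last column. In each of $\fh,\fh_x,\fh_w$, the
derived algebra consists of the elements with zero displacement.

\begin{lemma}[Entries other than the corner]\label{lem:entries}
We have $[\fh,\fh]=\mathfrak c\oplus\mathfrak k\oplus[\fh_w,\fh_w]$ and
$\mathfrak c\subset[\fh_x,\fh_x]$.
\end{lemma}
\begin{proof}
If $\iota\ne w$, then either $\Theta_\iota$ is independent of $w$, or it
depends on $(w,\zeta)$ only through $w+\zeta$. Since $X_\zeta=\partial_\zeta$,
the bracket $[\partial_w,X_\iota]$ is $0$ or $[X_\zeta,X_\iota]$. Hence
$\partial_w$ normalizes $\fh_w$. The matrices supported in the last column
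form an ideal of $\R^{81}\ltimes\mathfrak u$, and $X_w\equiv\partial_w$ modulo
this ideal. It follows that $\fh$ is the direct sum of $\R X_w$, $\fh_w$, and
the last-column matrices in $\fh$. In the same way, $\fh$ is the direct sum of
$\R X_x$, $\fh_x$, and the first-row matrices in $\fh$.

Apply the second decomposition to a last-column matrix in $\fh$. Its first-row
component is its corner, which therefore lies in $\mathfrak k$. The other
component lies in $\mathfrak c\cap\fh_x$. Both assertions follow.
\end{proof}

Let $S_x\subset R_{2m}$ be the span of the polynomials $\phi'(x+b_x)$,
$x\in\R$. It is also the span of the differences
$\phi(x+b_x)-\phi(x'+b_x)$, and it contains the constants. Define $S_w$ in the
same way, and set
\[
  \cM=S_x\,S_w\,R_J,
\]
where a product of spaces denotes the span of the products. By the bound on
the degrees of the inner links, every corner $z_p$ belongs to $\cM$. Let
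$E_{ij}$ be the elementary matrix that joins the node following
$[\sigma_i+\sigma_j]^2$ in $\mathrm{II}_{ij}$ to $\mathsf f$.

\begin{lemma}[Loops in phase 5]\label{lem:loops}
We have $\mathfrak k=\cM E$. Moreover, let $p_0\in\R^{81}$ satisfy the
position conditions of phase~5. For all $f_{ij}\in R_m$ and
$f\in\cM\cap\fm^m$, there is a closed polygon based at $p_0$ that satisfies
the conditions of phase~5 exactly and has holonomy
\[
  I+\sum_{i\le j}f_{ij}E_{ij}+fE.
\]
The number and lengths of its sides are bounded when these polynomials range
over a bounded set.
\end{lemma}
\begin{proof}
Put $\cM_*=S_xS_w(\fm^m\cap R_J)$. We have
$R_J=(\fm^m\cap R_J)\oplus R_{m-1}$ and $S_xS_wR_{m-1}\subset R_J$. Hence
\[
  \cM=\cM_*\oplus R_{m-1},\qquad \cM_*=\cM\cap\fm^m.
\]

Consider the following move. Go along a segment from $p_0$ to a point $p_1$
that differs from $p_0$ only in $x,w,g_2,\zeta$. Change one coordinate
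$\iota\in\{v,y_j,y_{ij},y_j''\}$ by an arbitrary amount, and then undo the
first segment. We allow $\iota=y_j''$ only if $l_j(1,\bx)=0$ at $p_1$, which
can always be arranged by choosing $\zeta$. These moves respect phase~5.

For fixed $p_1$ and $\iota$, the displacement and holonomy of the move form a
one-parameter group with generator
\begin{equation}\label{eq:generators}
  \partial_\iota+\Theta_\iota+\varphi_xE^-\Theta_\iota
  -\varphi_w\Theta_\iota E^+.
\end{equation}
Here $\Theta_\iota$ is evaluated at $(r,\bx(p_1)+b)$. The matrices $E^-$ and
$E^+$ are the sums of the elementary matrices of the first and of the last
links. The polynomials $\varphi_x,\varphi_w$ are the increments of
$\phi(x+b_x)$ and $\phi(w+b_w)$ along the first segment. Let $\mathfrak l$ be
the nilpotent Lie algebra generated by the elements \eqref{eq:generators}.
Their brackets are matrix commutators. By Chow's theorem, it suffices to show
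that $\mathfrak l$ contains $\cM_*E$ and each $R_mE_{ij}$.

Subtract two generators with $\iota=y_j''$ and different values of $x$. Linear
combinations of these differences give the matrices with a single entry, an
arbitrary element of $S_x\lambda_j$, which joins $\mathsf o$ to the node
following the first link $\psi''$. Each further bracket with a generator of
the next link moves this entry one node along chain III. The remaining $m-1$
links $\psi''$ multiply it by any chosen $\lambda_i$. The $J-m$ links $\psi$
multiply it by polynomials $l_i(r,\bx+b)$, which span $R_1$. At the last link
$\psi$, subtract two generators with the same $l_i$ and different values of
$w$. This leaves only the corner, multiplied by an element of a spanning set
of $S_w$. Thus $\cM_*E\subset\mathfrak l$.

Next work backward from $\mathsf f$. Subtract two generators with $\iota=y_i$,
the same $l_i$, and different values of $w$. Since $1\in S_w$, we obtain
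last-column matrices with an arbitrary common entry from $R_1$, placed at the
node before the last link $\psi$ of each chain of type II or III. Take $m-1$
more brackets with generators $y_i$, then $2J-5m-5$ with $v$, and finally one
with $y_{ij}$. Only the chain $\mathrm{II}_{ij}$ survives. The polynomials
$(g_2+b_{g_2})^m$, $g_2\in\R$, span a space containing $1$, so
$R_mE_{ij}\subset\mathfrak l$.

It remains to identify $\mathfrak k$. The elements \eqref{eq:generators} are
conjugates of the $X_\iota$ in $\fh$ when $p_0$ has $\bx=0$. Hence
$\cM_*E\subset\mathfrak k\subset\cM E$. Every element of $R_{m-1}$ is the
$m$th derivative in $b_\zeta$ of an element of
$b_\zeta^mR_{m-1}\subset\cM_*$. Brackets with $X_\zeta$ therefore give
$R_{m-1}E\subset\mathfrak k$.
\end{proof}

In particular, $Z:=E$ belongs to $\fh$. It has degree $s$ and spans the last
layer.

\begin{proposition}[Measure of a sheet]\label{prop:sheet}
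Fix an edge loop with at most $N/8$ edges, and let $0<\eps\le c_\nu$. There is
a family of $\eps$-polygons that follow this loop in phase~4 and have a common
displacement, whose endpoints cover a set of measure at least $c_\nu\eps^9$ in
a coset of $[H,H]/\exp(\R Z)$.
\end{proposition}
\begin{proof}
We first describe phases 2--5. In phase~2 move $x$ from $0$ to $1$, and in
phase~3 move $v$ from $0$ to $1$. In phase~4 run through the edge loop and
move $g_1$ to $1$. Then, for each $j$ in turn, adjust $\zeta$ so that $l_j$
equals a parameter $\eps_j\in[-\eps,\eps]$, and move $y_j'$ from $0$ to $1$.
Return $\zeta$ and $g_1$ to $0$. In phase~5 run through a loop from
Lemma~\ref{lem:loops}, and then move $w$ to $1$.

The resulting element $\xi\in H$ has corner
\begin{equation}\label{eq:corner}
  z=z_0+f+\frac\upsilon2\sum_{i\le j}
    (\lambda_i+\lambda_j+\eps_i+\eps_j)^2f_{ij},
  \qquad
  \upsilon=\bigl(\phi(1+b_x)-\phi(b_x)\bigr)(1+b_{g_1})^{2m}.
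\end{equation}
The term $z_0$ comes from the chains of type I and depends only on the edge
loop. Note that $\upsilon(1,0)=1$.

Differentiate \eqref{eq:corner} at the point where $f_{ii}=1$ and all other
parameters vanish. The squares $(\lambda_i+\lambda_j)^2$ span the quadratic
forms, $\upsilon$ is invertible modulo $\fm^m$, and $f$ is arbitrary in
$\cM\cap\fm^m$. So the variations of $f$ and the $f_{ij}$ span
$\cM\cap\fm^2$. The variations of the nine $\eps_j$ span $\fm/\fm^2$. Thus
\eqref{eq:corner} is a submersion to $\cM/\R$ at this point. As $f$ and the
$f_{ij}$ range over a fixed bounded set, the corners cover a set of measure at
least $c_\nu\eps^9$ in $\cM/\R$. The constant does not depend on $z_0$.

Fix compact neighborhoods $U_1$ and $U_6$ of the identity in
$\exp\mathfrak c$ and $\exp[\fh_w,\fh_w]$. By Lemma~\ref{lem:entries} and
Chow's theorem, their elements are realized by closed polygons with at most
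$C_\nu$ sides of length at most one, along which $x$, respectively $w$, is
constant. Use these as phases 1 and~6. We obtain $\eps$-polygons with
endpoints filling $U_1\xi U_6$. All these endpoints have the same corner as
$\xi$, because $U_1$ has trivial first row and $U_6$ has trivial last column.

Let $K=\exp\mathfrak k$. By Lemma~\ref{lem:entries}, $[H,H]/K$ is the
semidirect product of $\exp(\mathfrak c\oplus\mathfrak k)/K$ and
$\exp[\fh_w,\fh_w]$. Conjugation by $\xi$ preserves the first factor and its
measure. Hence $U_1\xi U_6=\xi(\xi^{-1}U_1\xi)U_6$ has, modulo $K$, a positive
measure in its coset that is independent of $\xi$. Finally, left
multiplication by $K$ translates the corner. So taking the class modulo $K$
together with the corner identifies $H$ with $(H/K)\times\cM$, and Haar
measure with a product measure. Fubini's theorem completes the proof.
\end{proof}

\subsection{Counting the gaps}
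\begin{proof}[Proof of Theorem A]
Let each coordinate vector of $\R^{176}$ act in $G_0$ as the corresponding
generator, and in $H$ through its visible part. These elements generate a
Carnot group $G\subset G_0\times H$, to which we give the Euclidean metric of
$\R^{176}$. Denote the two projections by $\pi_0$ and $\pi$. For large $\nu$
the step $s$ of $H$ exceeds that of $G_0$, so $Z$ spans the last layer of $G$
and is annihilated by $\pi_0$. The homogeneous dimension $Q$ of $G$ is at most
$C\nu^C$.

Apply Proposition~\ref{prop:forcing} with
\[
  \delta=N^{-D/\sqrt\nu},\qquad A:=\delta^{c_0}.
\]
For large $\nu$, Proposition~\ref{prop:rigidity} applies to this $A$, and the
right side of \eqref{eq:rigidity} is at most
\[
  \eps_1:=N^{-c_0D\nu^{3/2}/2}.
\]
For $\xi\in G$, let $z_\xi$ be the corner of the dilate of $\pi(\xi)$ by the
factor $1/\eta$. Multiplying $\xi$ by $\exp(\tau\eta^sZ)$ adds the constant
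$\tau$ to $z_\xi$.

\medskip\noindent\textbf{Step 1 (The ball is very small over $\Omega$).}
Let $\xi\in B(L+\delta)\cap\pi_0^{-1}\Omega$. By
Propositions~\ref{prop:forcing}(i) and~\ref{prop:rigidity}, there is
$P\in\Lambda$ such that $z_\xi-Pr^s$ and its gradient are at most $\eps_1$ at
some point near $(1,0)$. Along a line parallel to $Z$, only the constant term
of $z_\xi$ changes. By Theorem~\ref{thm:Yomdin}, for each $P$ this term is
confined to a set of measure $C_\nu\eps_1$. The image of $B(L+\delta)$ in
$G/\exp(\R Z)$ has measure at most $N^*$. Lemma~\ref{lem:periods}(i) now
gives, for large $\nu$,
\begin{equation}\label{eq:upper}
  \bigl|B(L+\delta)\cap\pi_0^{-1}\Omega\bigr|
  \le N^*N^{4(\nu+1)D}\eps_1\le N^{-D}.
\end{equation}

\medskip\noindent\textbf{Step 2 (It contains wide sheets).}
For each $P\in\Lambda'$ choose an edge loop with period $P$ as in
Lemma~\ref{lem:periods}(ii). Take the polygons of
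Proposition~\ref{prop:sheet} with $\eps=\delta^2$, and lift them to curves of
length $L$ by Proposition~\ref{prop:forcing}(ii). Let $S_P$ be the set of
their endpoints in $G$, multiplied on the right by $B(2\delta^2)$. Then $S_P$
is open and
\[
  S_P\subset B(L+\delta)\cap\pi_0^{-1}\Omega.
\]
The ball $B(2\delta^2)$ contains
\[
  \bigl(\ker\pi\cap B(\delta^2)\bigr)\cdot
  \exp\{X\in\R^{81}:|X|<\delta^2\}.
\]
The second factor varies the visible displacement, and the first varies the
position in the fiber of $\pi$. Since $\ker\pi$ embeds in $G_0$ as a graded
subgroup, its homogeneous dimension is bounded independently of $\nu$.
Therefore the image of $S_P$ in $G/\exp(\R Z)$ has measure at least
$c_\nu\eta^Q\delta^C\ge\delta^C/N^*$, where $C$ is absolute.

\medskip\noindent\textbf{Step 3 (The thickened sheets have bounded overlap).}
Put $\eps=N^{-D}$ and $S_P^+=S_P\exp([-\eps,\eps]\eta^sZ)$. By Step~2,
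$|S_P^+|\ge\eps\delta^C/N^*$.

Appending a path of length $2\delta^2/\eta$ to one of our polygons leaves it
$A$-admissible and does not change phase~4. Let $\xi\in S_P^+$. By
Proposition~\ref{prop:rigidity}, $z_\xi-Pr^s$ and its gradient are at most
$2\eps$ at some point near $(1,0)$. Now $r^{-s}z_\xi$ is a polynomial in
$(1/r,b)$ of degree at most $2s$. At that point its gradient is at most
$C_\nu\eps$, and its value is within $C_\nu\eps$ of $P$. Since $\Lambda'$ is
$\eps$-separated, Theorem~\ref{thm:Yomdin} shows that $\xi$ belongs to at most
$C_\nu$ of the sets $S_P^+$. As $\#\Lambda'\ge c_\nu/\eps$, we get
\begin{equation}\label{eq:lower}
  \Bigl|\bigcup_{P\in\Lambda'}S_P^+\Bigr|
  \ge\delta^C/N^*\ge N^{-C'D/\sqrt\nu}.
\end{equation}

\medskip\noindent\textbf{Step 4 (Conclusion).}
The union in \eqref{eq:lower} lies in $\pi_0^{-1}\Omega$ and in
$B(L+\delta)\exp([-\eps,\eps]Z)$. By \eqref{eq:upper}, at least half of its
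volume lies outside $B(L+\delta)$. Dilation by $1/(L+\delta)$ shortens the
segment in the direction $Z$ and divides volumes by at most $N^*$. Hence
\[
  \bigl|B\exp([-N^{-D},N^{-D}]Z)\setminus B\bigr|\ge N^{-C''D/\sqrt\nu}
\]
for all large multiples $N$ of six, with $C''$ absolute. Given any small
$\eps$, choose such an $N$ with $\eps^2\le N^{-D}\le\eps$. This gives
\eqref{eq:main} as soon as $2C''/\sqrt\nu\le\alpha$. The remaining assertions
were proved in Section~\ref{sec:consequences}.
\end{proof}

\section{Further directions}
\subsection{Convergence at a fixed point}
In Theorem~B the moment $M_{UU}$ is an even function of $u$, and the cusp of
Proposition~\ref{prop:cusp} produces no first moment at $u=0$ itself. A
pointwise counterexample would need a perturbation whose effect on the volume
depends on its sign. Our comparison of fibers does not see the sign. The case
$p=1$ also remains open.

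\subsection{Low step and Hausdorff dimension}
Our groups have rank $176$ and very large step. We do not know the smallest
step in which a Carnot ball can have infinite perimeter, nor whether this can
happen in rank two. The sheets found at different scales are not nested.
Theorem~A therefore gives no lower bound on the Hausdorff dimension of the
sphere beyond $n-1$, and it does not exclude countable rectifiability.

\appendix
\section{Forcing polygonal paths}\label{app:forcing}
This appendix proves Proposition~\ref{prop:forcing}. All constants are
absolute. Write a path from $0$ in $\R^{176}=\R\times\R^{87}\times\R^{88}$ as
\[
  \gamma=(t,\eta q,\eta u).
\]
The components of $q$ are the visible variables $p\in\R^{81}$, five
\emph{flags} $\chi_1,\ldots,\chi_5$, and one spare coordinate. Set
$T_i=\pi iN/6$ and $T=T_6$.

\subsection*{Reference curves}
Let $\varrho(t)=\kappa\sin^{12}t$, where $\int_0^\pi\varrho=1$. Given unit
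vectors $e_k\in\R^{87}$, $k\in\mathbb Z$, define $\bar q\in C^{12}(\R)$ by
\[
  \bar q(0)=0,\qquad \bar q'=\varrho\,e_k\quad\text{on }[k\pi,(k+1)\pi].
\]
Thus $\bar q$ runs through the polygon with sides $e_k$. Put
\[
  \bar Y=(\bar q,\sin t),\qquad
  \bar\gamma(t)=\bigl(t,\ \eta\bar q(t),\
  \eta(\bar Y^{(5)}(t)-\bar Y^{(5)}(0))\bigr).
\]
We have $|\bar\gamma'|^2=1+\eta^2(\varrho^2+(\varrho^{(5)})^2+\sin^2t)$. The
length $L$ of $\bar\gamma$ over $[0,T]$ is therefore independent of the $e_k$,
and $T\le L\le T+C\eta^2N$. The values $\bar Y^{(i)}(0)$ for $0\le i\le5$, and
$\bar Y^{(i)}(T)$ for $1\le i\le5$, are also independent of the $e_k$.

Let $F_i(p,dp/dt)$ be the vector of polynomials that expresses the conditions
of phase $i$. The condition $a\in\Gamma$ is written as
$a_j(1-a_j)a_k(1-a_k)=0$ for $j<k$. With $\chi_0=1$ and $\chi_6=0$, consider
the following equations for the components of $\bar q$:
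\begin{gather}
  \int_0^T(\chi_i')^2dt=\int_0^\pi\varrho^2,\quad
  \int_0^T(\chi_i')^4dt=\int_0^\pi\varrho^4,\quad
  \int_0^Tt\chi_i'\,dt=T_i+\frac\pi2\qquad(1\le i\le5),\label{eq:flags}\\
  \int_0^T(\chi_{i-1}-\chi_i)^2|F_i|^2\,dt=0\qquad(1\le i\le6).
  \label{eq:phases}
\end{gather}

\subsection*{The target set}
Along an arbitrary path $\gamma$, on which $t$ need not be monotone, define
$Y_i=(q_i,\varsigma_i)\in\R^{87}\times\R$ by
\[
  Y_5=\bar Y^{(5)}(0)+u,\qquad
  dY_i=Y_{i+1}\,dt,\quad Y_i(0)=\bar Y^{(i)}(0)\quad(0\le i\le4).
\]
Set
\[
  \Pi_0=\bigl(\varsigma_2+\varsigma_0,\ \
  |q_1|^2-\kappa^2\varsigma_0^{24},\ \ q_1\wedge q_2\bigr).
\]
There are polynomials $\Pi_1,\Pi_2,\Pi_3$ in the $Y_j$ such that
$d\Pi_i=\Pi_{i+1}\,dt$. All of them vanish along reference curves. We impose
the following conditions on $\gamma$.
\begin{enumerate}[label=(\alph*)]
\item At the endpoint, $|t-T|\le\delta$ and $|Y_i-\bar Y^{(i)}(T)|\le\delta$
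  for $1\le i\le5$.
\item $\int_\gamma|q-q_0|^2\,dt\le\delta$, and
  $\int_\gamma|\Pi_i|^2\,dt\le\delta$ for $i=0,1,2$.
\item Equations \eqref{eq:flags} and \eqref{eq:phases} hold up to an error
  $\delta$ when the integrals are taken along $\gamma$, with $(q_0,q_1)$ in
  place of $(\bar q,\bar q')$.
\end{enumerate}
All these quantities are linear combinations of iterated integrals of $\gamma$
of bounded length. They are thus polynomial functions of the endpoint in a
free Carnot group $G_0$ of some fixed step. Let $\Omega\subset G_0$ be the set
defined by (a)--(c).

\begin{proof}[Proof of Proposition~\ref{prop:forcing}(ii)]
Complete each side of $p$ to a unit vector by means of the spare coordinate.
For $1\le i\le5$, let $e_{iN/6}$ be the coordinate vector of $\chi_i$. Place
the sides of the six phases between these indices, and fill the unused indices
with the spare coordinate vector. The resulting reference curve satisfies
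(a)--(c) with errors at most $CN\delta^4$. Appending a path of length
$2\delta^2$ changes each quantity by at most $N^C\delta^2$. The total error is
less than $\delta$ if $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forcing}(i)]
Let $\gamma$ satisfy (a)--(c) and have length $\ell\le L+\delta$. Parametrize
it by arclength $\tau$, and denote $d/d\tau$ by a dot. We assume that
$\eta\le1/N$ and $\delta\le\eta^2$. Until $C_0$ is chosen in Step~4, the
constants do not depend on it. Let
$\mathsf b=\int\max(-\dot t,0)\,d\tau$ be the total backward motion, and put
\[
  X=\mathsf b+\delta^{1/9}.
\]

\medskip\noindent\textbf{Step 1 (The constraints hold uniformly).}
We have $\int(1-\dot t)\,d\tau\le C\eta^2N$. Hence $\mathsf b\le C\eta^2N$, so
we may assume $X\le1$, and
\[
  \int(|\dot q|^2+|\dot u|^2)\,d\tau
  =\eta^{-2}\int(1-\dot t^2)\,d\tau\le CN.
\]
In particular $q$ has length at most $CN$, and all the $Y_i$ and $\Pi_i$ are
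bounded by $N^C$.

Let $\Delta_i=\sup|\Pi_i|$. For $i\le2$, the function $|\Pi_i|$ starts at zero.
While it passes from $\Delta_i/2$ to $\Delta_i$, the variation of $t$ is at
least $\Delta_i/(2\Delta_{i+1})$. Together with (b), this gives
\[
  \Delta_i^3\le8\Delta_{i+1}\int|\Pi_i|^2\,|dt|
  \le8\Delta_{i+1}(\delta+2\mathsf b\Delta_i^2).
\]
Thus $\Delta_i\le C\mathsf b\Delta_{i+1}+N^C\delta^{1/3}$. Applying this for
$i=2,1,0$ yields $\Delta_0\le N^CX^3$.

\medskip\noindent\textbf{Step 2 (A nearby reference curve).}
Since
\[
  d\bigl((\varsigma_0+\mathrm i\varsigma_1)e^{\mathrm it}\bigr)
  =\mathrm i(\varsigma_2+\varsigma_0)e^{\mathrm it}\,dt,
\]
we have $|\varsigma_0-\sin t|\le N^CX^3$. Hence
$\bigl||q_1|-\varrho(t)\bigr|\le N^CX$.

Let $I_k$ be the subinterval of $[k\pi,(k+1)\pi]$ on which
$\varrho\ge N^{C'}X$, with $C'$ large. Between two times at which $t\in I_k$,
the coordinate $t$ stays within $\mathsf b$ of $I_k$. During that period
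$|q_1|\ge X$, and so
\[
  \Bigl|d\frac{q_1}{|q_1|}\Bigr|
  =\frac{|q_1\wedge q_2|}{|q_1|^2}\,|dt|\le N^CX\,|dt|.
\]
Let $e_k$ be the direction of $q_1$ at some time when $t\in I_k$, and choose
it arbitrarily if there is no such time. When $t$ lies outside all the $I_k$,
both $|q_1|$ and $\varrho$ are at most $N^CX$. For the reference curve with
these sides we obtain, along all of $\gamma$,
\begin{equation}\label{eq:jets-close}
  |q_1-\bar q'(t)|+|Y_0-\bar Y(t)|\le N^CX.
\end{equation}

\medskip\noindent\textbf{Step 3 (Comparison of lengths).}
Write the unit tangent of $\bar\gamma$ as
$\mathbf T=(\mathbf T_0,\eta\mathbf T_q,\eta\mathbf T_u)$. Then
$\mathbf T_0\ge1/2$, and $\mathbf T_q,\mathbf T_u$ are bounded in $C^6(\R)$.
Set
\[
  \mathcal K:=\ell-\int\mathbf T(t)\cdot d\gamma
  =\frac12\int|\dot\gamma-\mathbf T(t)|^2\,d\tau.
\]
We have
\[
  \int\mathbf T\cdot d\gamma
  =\int_0^{t(\ell)}|\bar\gamma'|\,dt
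  +\eta^2\int\mathbf T_q\cdot d\bigl(q-\bar q(t)\bigr)
  +\eta^2\int\mathbf T_u\cdot d\bigl(Y_5-\bar Y^{(5)}(t)\bigr).
\]
The first term is $L+O(\delta)$. Integrate the second by parts once. The
boundary term is small because $|\mathbf T_q(t(\ell))|\le C\delta$. Integrate
the third by parts six times, using
\[
  d\bigl(Y_i-\bar Y^{(i)}(t)\bigr)=\bigl(Y_{i+1}-\bar Y^{(i+1)}(t)\bigr)\,dt.
\]
Its boundary terms and the final integral are controlled by (a) and
\eqref{eq:jets-close}. With $X':=\|q-q_0\|_{L^2(d\tau)}$, we get
\begin{equation}\label{eq:defect}
  \mathcal K\le C\delta+\eta^2N^C(X+X').
\end{equation}

\medskip\noindent\textbf{Step 4 (Closing the estimates).}
The set where $\dot t<1/4$ has measure at most $32\mathcal K$. In particular
$\mathsf b\le32\mathcal K$. Moreover,
\[
  \sup|q-q_0|^2\le2X'\|\dot q-\dot q_0\|_{L^2}\le N^CX'.
\]
Condition (b) now gives
\[
  \delta\ge\int|q-q_0|^2\,\dot t\,d\tau\ge\tfrac14X'^2-N^C\mathcal KX',
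\]
so $X'\le C\sqrt\delta+N^C\mathcal K$. Substituting into \eqref{eq:defect},
\[
  \mathcal K\le C\delta+\eta^2N^C(\mathcal K+\delta^{1/9}).
\]
Choose $C_0$ so that $\eta^2N^C\le1/2$. Then $\mathcal K$ and $X$ are at most
$C\delta^{1/9}$. Since $\mathbf T_q=\mathbf T_0\bar q'$, the definition of
$\mathcal K$ also yields
\begin{equation}\label{eq:variation-close}
  \int\bigl|d(q-\bar q(t))\bigr|\le C\eta^{-1}\sqrt{N\mathcal K}
  \le N^C\delta^{1/18}.
\end{equation}

\medskip\noindent\textbf{Step 5 (The six phases).}
Call a quantity \emph{small} if it is at most $N^C\delta^c$ for some absolute
$C,c>0$. By (c) and \eqref{eq:jets-close}, the reference polygon satisfies
\eqref{eq:flags} and \eqref{eq:phases} up to small errors.

Let $\epsilon_k$ be the $\chi_i$-component of $e_k$, for $0\le k<N$. Up to
small errors, \eqref{eq:flags} says that
\[
  \sum_k\epsilon_k^2=\sum_k\epsilon_k^4=1,\qquad
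  \sum_k\bigl(k+\tfrac12\bigr)\epsilon_k=\frac{iN}6+\frac12.
\]
The first two equations force one $|\epsilon_k|$ to be close to one and all
others to be small. The third identifies the index as $iN/6$ and the sign as
positive. The visible part of this side is then small.

It follows that $\chi_{i-1}-\chi_i\ge1/2$ on $[T_{i-1},T_i]$, except possibly
on the flag side at its beginning. By \eqref{eq:phases}, $F_i$ is small in
$L^2$ on the rest of this interval. The position constraints are
$N^C$-Lipschitz functions of $t$, so they are uniformly small. For the
condition $a\in\Gamma$, this means that at least two of the three numbers
$a_j(1-a_j)$ are small. The differential constraints are small in $L^1$. Both
conclusions extend over the flag side, where the visible motion is small.

Finally, divide $\gamma$ into phases at the first times when
$t=T_1,\ldots,T_5$. During phase $i$, the coordinate $t$ stays within
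$\mathsf b+\delta$ of $[T_{i-1},T_i]$. By \eqref{eq:variation-close} and the
smallness of $\mathsf b$, the path $p$ satisfies all conditions of
Definition~\ref{def:admissible} with errors at most $N^C\delta^c$. Its length
is at most $CN\le N^2$. Take $c_0=c/2$ and $C_1$ large.
\end{proof}

\end{document}
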